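\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\upV}{\mathrm{V}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\widehat h^{1}}
\newcommand{\eps}{\varepsilon}

\title[Irreducible subvarieties and triangular hyperfields]{Irreducible subvarieties and matroids over triangular hyperfields: codimension two}
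\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang--Huh--Micha{\l}ek--Wang--Wang showed that, up to multiples, the Hodge index theorem is the only constraint on the class of an irreducible surface in a product of projective spaces. For subvarieties of codimension two in $(\P^1)^n$, the Hodge index theorem amounts to the Pl\"ucker relations over the triangular hyperfield $\T_2$. Huh conjectured that these relations are again the only constraint in the first open case, that of threefolds in $(\P^1)^5$.

We disprove this conjecture over every algebraically closed field, and show that it remains false after passing to limits. The obstruction is a new sharp inequality for intersection numbers of nef divisors on threefolds, which does not follow from the Khovanskii--Teissier and reverse Khovanskii--Teissier inequalities. Its proof uses the defect in the Hodge index theorem to control first cohomology.

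We then determine all products of projective spaces in which every Lorentzian class of codimension two is a limit of multiples of irreducible classes: they are $(\P^1)^4$ and the products with at most three factors. Finally, we show that on $(\P^1)^n$ the positive limits of this kind are sandwiched between the thin Schubert cells over $\T_1$ and $\T_2$, for every $n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Volume polynomials of nef divisors are the motivating examples of the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. A basic problem, surveyed in \cite{Huh26}, is to recognize them among all Lorentzian polynomials. Equivalently, one asks which classes on a product of projective spaces come from irreducible subvarieties.

Fix an algebraically closed field $\Bbbk$. Write $\P^m=\P^{m_1}\times\cdots\times\P^{m_n}$, with hyperplane classes $h_1,\dots,h_n$. To a real cycle class $\eta$ of dimension $d$ on $\P^m$ we attach the polynomial
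\[
f_\eta:=\frac1{d!}\int_{\P^m}\eta\cdot(x_1h_1+\cdots+x_nh_n)^d .
\]
We call $\eta$ \emph{realizable} if it is a positive multiple of the class of an irreducible subvariety, \emph{approximately realizable} if it is a limit of realizable classes, and \emph{Lorentzian} if $f_\eta$ is Lorentzian. By the Hodge index theorem, approximately realizable classes are Lorentzian.

The converse holds for products of two factors \cite[Theorem 21]{Huh12} and for classes of dimension two \cite[Theorem 1.8]{HHMWW}. It fails in general: the Lorentzian cubic of \cite[Example 14]{HuhICM} violates the reverse Khovanskii--Teissier inequality of \cite{LX,JL}. That inequality has since been generalized in \cite{HMWX}.

The subject of this paper is codimension two, where the problem is naturally phrased in terms of the triangular hyperfields studied by Baker, Huh, Kummer and Lorscheid \cite{BHKL1,BHKL2}. A class
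\[
\eta_q:=\sum_{i<j}q_{ij}h_ih_j\qquad(q_{ij}=q_{ji}\ge0)
\]
on $(\P^1)^n$ is Lorentzian exactly when $q$ satisfies the Pl\"ucker relations over $\T_2$, that is,
\begin{equation}\label{eq:T2}
\sqrt{q_{ij}q_{k\ell}}\le\sqrt{q_{ik}q_{j\ell}}+\sqrt{q_{i\ell}q_{jk}}
\qquad\text{for all distinct } i,j,k,\ell .
\end{equation}
For $n=4$ we are dealing with surfaces, and every nonzero rational solution of \eqref{eq:T2} is realizable \cite[Theorem 1.6]{HHMWW}. Huh predicted the same for $n=5$.

\begin{conjecture}[{\cite[Conjecture 1.11]{Huh26}}]\label{conj:huh}
A nonzero class $\eta_q$ on $(\P^1)^5$ with nonnegative integer coefficients is realizable if and only if every $4\times4$ principal submatrix of the zero-diagonal matrix $q$ has at most one positive eigenvalue, or equivalently, if and only if \eqref{eq:T2} holds.
\end{conjecture}

Our main result solves the realization problem for a three-parameter family of classes, and the answer differs from the predicted one. For $a,b,c>0$, put
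\[
q(a,b,c):=
\begin{pmatrix}
0&a+b&b&a&a\\
a+b&0&a&b&b\\
b&a&0&a+b&a+b\\
a&b&a+b&0&c\\
a&b&a+b&c&0
\end{pmatrix}.
\]

\begin{theorem}[Threefolds in $(\P^1)^5$]\label{thm:family}
Let $\eta$ be the class on $(\P^1)^5$ with matrix $q(a,b,c)$.
\begin{enumerate}
\item The class $\eta$ is Lorentzian if and only if $c\le 4ab/(a+b)$.
\item The class $\eta$ is approximately realizable if and only if $c\le2\min\{a,b\}$. When this holds and $a,b,c$ are rational, $\eta$ is realizable.
\end{enumerate}
\end{theorem}

The two thresholds differ whenever $a\ne b$.

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj:huh} is false over every algebraically closed field, and $q(1,3,3)$ is a counterexample. Moreover, there is a nonempty open set of classes on $(\P^1)^5$ which satisfy all the inequalities \eqref{eq:T2} strictly and are not approximately realizable.
\end{corollary}

The obstruction behind Theorem~\ref{thm:family} is the following inequality. Volume polynomials are understood here to include limits; see Definition~\ref{def:volume}.

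\begin{theorem}[Minimum inequality]\label{thm:min}
Let $a_1,a_2,c>0$ and $a_3=a_1+a_2$. If
\[
\frac{y^2}{2}\,(a_1x_1+a_2x_2+a_3x_3)+y\,(a_1x_2x_3+a_2x_1x_3+a_3x_1x_2)+c\,x_1x_2x_3
\]
is a volume polynomial over $\Bbbk$, then $c\le\min\{a_1,a_2\}$.
\end{theorem}

The Lorentzian property bounds $c$ only by the harmonic mean of $a_1$ and $a_2$. The reverse Khovanskii--Teissier inequality adds nothing to this, because it holds for every positive solution of \eqref{eq:T2} with $n=5$ (Proposition~\ref{prop:rKT}).

The proof of Theorem~\ref{thm:min} is cohomological. A threefold in $\P^2\times(\P^1)^3$ with these intersection numbers is a family of curves over a surface, and the condition $a_3=a_1+a_2$ is a case of equality in the Hodge index theorem. It suggests that a certain divisor comes from the base surface, up to an effective correction. A structural statement of that kind need not survive a passage to the limit. We prove instead that near-equality forces the first cohomology of the divisor to be small. Sections then extend from a hyperplane section, and their movable part gives a fifth nef class. The Hodge index theorem for the enlarged collection yields the inequality.

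\medskip

Together with a toric construction, Theorem~\ref{thm:min} determines exactly when the Lorentzian condition suffices in codimension two.

\begin{theorem}[Classification]\label{thm:classification}
Let $m_1,\dots,m_n\ge1$. Every Lorentzian class of codimension two on $\P^m$ is approximately realizable if and only if $n\le3$ or $m=(1,1,1,1)$.
\end{theorem}

On $(\P^2)^n$, the two kinds of classes in this theorem are the quadratic \emph{dually Lorentzian polynomials} of Ross--S\"u{\ss}--Wannerer \cite{RSW} and the quadratic \emph{covolume polynomials} of Aluffi \cite{Aluffi}; see also \cite{GHMSW}. These notions therefore agree if and only if $n\le3$. By contrast, quadratic Lorentzian polynomials and quadratic volume polynomials agree in any number of variables.

Our last result is a counterpart of the sandwich theorem of \cite{BHKL2}. Let $\P\upV_{U_{n-2,n}}$ be the space of approximately realizable classes $\eta_q$ on $(\P^1)^n$ with all $q_{ij}>0$, modulo scalars.

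\begin{theorem}[Sandwich theorem in codimension two]\label{thm:sandwich}
For every $n\ge4$,
\[
\Gr^{\rm w}_{U_{n-2,n}}(\T_1)\subseteq\P\upV_{U_{n-2,n}}\subseteq\Gr^{\rm w}_{U_{n-2,n}}(\T_2).
\]
The second inclusion is an equality if and only if $n=4$.
\end{theorem}

The lower parameter does not depend on $n$. For classes of dimension two, the best lower parameter has order $1/n$, by \cite{BHKL2} and \cite{HHMWW}.

\medskip

Section~\ref{sec:background} fixes conventions and lists the results we quote. Section~\ref{sec:cohomology} gives two general cohomological estimates on threefolds, and Section~\ref{sec:min} uses them to prove Theorem~\ref{thm:min}. Section~\ref{sec:metrics} realizes finite metrics by subvarieties and proves Theorem~\ref{thm:family}. Section~\ref{sec:classification} proves Theorems~\ref{thm:classification} and~\ref{thm:sandwich}. Section~\ref{sec:rKT} makes the comparison with the reverse Khovanskii--Teissier inequality and records what remains open.

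\subsection{Statement on AI usage}
This manuscript, including its proofs, was produced by an AI system. It has not been formally verified.

\section{Background and conventions}\label{sec:background}

Varieties are reduced and irreducible. We write intersection numbers as products, and we omit pullbacks from the notation when no confusion can arise.

\subsection{Volume polynomials}

For divisors $D=(D_1,\dots,D_n)$ on a projective variety of dimension $d$, put $f_D:=\frac1{d!}(x_1D_1+\cdots+x_nD_n)^d$.

\begin{definition}\label{def:volume}
A \emph{volume polynomial over $\Bbbk$} is a limit of polynomials $\lambda f_D$, where $\lambda>0$ and the $D_i$ are nef Cartier divisors on a projective variety over $\Bbbk$.
\end{definition}

This is the notion used in \cite{GHMSW,HHMWW}. By de Jong's theorem \cite{deJong}, every projective variety is the image of a smooth one under a generically finite morphism. We may pull back along such a morphism, add small ample classes, and multiply the divisors by a rational number close to the $d$-th root of the scalar. Thus every volume polynomial is a limit of polynomials $f_D$ in which the $D_i$ are \emph{ample $\Q$-divisors on a smooth projective variety}.

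Volume polynomials form a closed cone that is stable under linear substitutions with nonnegative coefficients. By Bertini's theorem, partial derivatives of volume polynomials are volume polynomials. Every volume polynomial is Lorentzian \cite[Theorem 4.6]{BH}. The next lemma is standard.

\begin{lemma}\label{lem:dictionary}
A class $\eta$ on $\P^m$ is approximately realizable if and only if $f_\eta$ is a volume polynomial.
\end{lemma}

\begin{proof}
One direction holds because the $h_i$ are nef. For the other, let $D_1,\dots,D_n$ be sufficiently ample divisors on a smooth $d$-fold $X$, where $d\le\sum m_i$. Choose general linear subsystems of the $|D_i|$ of dimensions $m_i$, and let $\varphi\colon X\dashrightarrow\P^m$ be the resulting map.

Let $\alpha\le m$ with $\sum\alpha_i=d$. Taking $\alpha_i$ general members of the $i$-th subsystem for each $i$ cuts out $D^\alpha$ reduced points. These points avoid the base loci, since each subsystem has a further general member. Hence the realizable class $\varphi_*[X]$ has multidegrees $D^\alpha$. If $\lambda f_D$ converges to $f_\eta$, then $\lambda\varphi_*[X]$ converges to $\eta$.
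\end{proof}

\subsection{Triangular hyperfields}

Let $p>0$, and let $q$ be a symmetric zero-diagonal $n\times n$ matrix with nonnegative entries. We say that $q$ \emph{satisfies the $\T_p$-inequalities} if
\[
(q_{ij}q_{k\ell})^{1/p}\le(q_{ik}q_{j\ell})^{1/p}+(q_{i\ell}q_{jk})^{1/p}
\]
for all distinct $i,j,k,\ell$. Index the bases of the uniform matroid $U_{n-2,n}$ by their complements. Then the weak thin Schubert cell $\Gr^{\rm w}_{U_{n-2,n}}(\T_p)$ of \cite{BHKL1,BHKL2} consists of the solutions with positive off-diagonal entries, modulo scalars.

A \emph{rescaling} of $q$ is a matrix $(s_is_jq_{ij})$ with all $s_i>0$. Rescaling preserves the $\T_p$-inequalities. By Lemma~\ref{lem:dictionary}, it also preserves approximate realizability.

Let $\varpi\colon(\P^1)^{m_1+\cdots+m_n}\to\P^m$ be the quotient by the product of the symmetric groups $S_{m_i}$. Then $\varpi^*h_i$ is the sum of the hyperplane classes in the $i$-th block of factors.

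\begin{lemma}\label{lem:lorentzian}
A class $\eta$ of codimension two on $\P^m$ is Lorentzian if and only if $\varpi^*\eta=\eta_q$ for a nonnegative matrix $q$ satisfying the $\T_2$-inequalities.
\end{lemma}

\begin{proof}
The polynomial $f_{\varpi^*\eta}$ is a positive multiple of the polarization of $f_\eta$. By \cite[Proposition 3.1]{BH}, we may therefore assume that all $m_i=1$.

By \cite[Theorem 2.25]{BH}, a polynomial with nonnegative coefficients is Lorentzian if and only if its support is M-convex and its quadratic derivatives have at most one positive eigenvalue. The quadratic derivatives of $f_{\eta_q}$ are multi-affine in four variables. For these, the eigenvalue condition is \eqref{eq:T2}, by the determinant computation in \cite[Proposition 3.3]{BHKL2}, which allows zero entries. Finally, \eqref{eq:T2} implies the exchange axiom for the support of $q$, and hence for the complementary sets.
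\end{proof}

\subsection{Volumes of divisors}

The volume of a $\Q$-Cartier divisor $D$ on a projective $d$-fold is $\vol(D)=\lim d!\,h^0(rD)/r^d$, the limit being over sufficiently divisible $r$. It is invariant under birational pullback, and it does not decrease when an effective divisor is added. We use the following facts, which hold in every characteristic.

\begin{enumerate}
\item[(V1)] \emph{Riemann--Roch.} If $F$ is a $\Q$-Cartier divisor on a projective surface and $FB>0$ for some nef $B$, then $\vol(F)\ge F^2$.
\item[(V2)] \emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz}. If $F,G$ are nef on a projective threefold and $F^3>3F^2G$, then $F-G$ is big.
\item[(V3)] \emph{Fujita approximation} \cite{Takagi}. If $D$ is big on a projective threefold $X$ and $\gamma>0$, there are a normal projective variety $X'$ and a birational morphism $\pi\colon X'\to X$ with $\pi^*D\sim_\Q P+N$, where $P$ is nef, $N$ is effective, and $P^3\ge\vol(D)-\gamma$.
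\end{enumerate}

Let $P,A,H$ be nef and big on a threefold. By (V2), $P-\tau A$ is big for every positive rational $\tau<P^3/(3P^2A)$. Intersecting with $H^2$ gives
\begin{equation}\label{eq:siu}
(P^3)(AH^2)\le3\,(P^2A)(PH^2).
\end{equation}

\section{First cohomology and the Hodge index defect}\label{sec:cohomology}

In this section $X$ is a smooth projective threefold, and $\Bbbk$ is uncountable. For a $\Q$-divisor $D$, set
\[
\hh(D):=\limsup_{r}\frac{6\,h^1(X,rD)}{r^3},
\]
where $r$ runs through the factorials. This is a version of the asymptotic cohomological function of K\"uronya \cite{Kuronya}. Estimating it by restriction to hyperplane sections is a familiar idea, used for example in \cite{Angelini,dFKL}. We need bounds whose constants do not depend on $X$, and we prove them directly.

\subsection{An upper bound for $\hh$}

\begin{lemma}\label{lem:surface}
Let $S$ be a smooth projective surface, $B$ an ample $\Q$-divisor, and $F_1,F_2$ two divisors on $S$. For $F=n_1F_1+n_2F_2$ with $n_1,n_2\in\Z$,
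\[
h^1(S,F)\le\frac12\left(\frac{(FB)^2}{B^2}-F^2\right)+O(|n_1|+|n_2|+1),
\]
where the implied constant is independent of $n_1,n_2$.
\end{lemma}

\begin{proof}
The bound is unchanged when $B$ is scaled, so we may take $B$ to be a smooth irreducible very ample curve. Write $x_+=\max\{x,0\}$. A line bundle of degree $e$ on $B$ has at most $(e+1)_+$ independent sections, and $h^0(S,F-jB)=0$ for large $j$. Restricting repeatedly to $B$ gives
\[
h^0(S,F)\le\sum_{j\ge0}(FB-jB^2+1)_+\le\frac{(FB)_+^2}{2B^2}+O(|FB|+1).
\]
Apply the same estimate to $K_S-F$ and use Serre duality. This gives
\[
h^0(S,F)+h^2(S,F)\le\frac{(FB)^2}{2B^2}+O(|FB|+1).
\]
Now subtract $\chi(S,F)=\frac12F^2-\frac12FK_S+\chi(\mathcal O_S)$.
\end{proof}

\begin{definition}
For ample $\Q$-divisors $A,B$ on $X$, the \emph{Hodge index defect} of a class $F$ is
\[
\delta_{A,B}(F):=\frac{(FBA)^2}{B^2A}-F^2A .
\]
\end{definition}

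\begin{proposition}\label{prop:h1}
For every $\Q$-divisor $D$ and all ample $\Q$-divisors $A,B$,
\[
\hh(D+A)\le\hh(D)+3\max_{0\le s\le1}\delta_{A,B}(D+sA).
\]
\end{proposition}

\begin{proof}
Choose $\ell$ so that $\ell D$ is integral and $\ell A$ is very ample, and fix a smooth irreducible $S\in|\ell A|$. Let $r$ be a multiple of $\ell$, and put $F_j=rD+jS$ for $0\le j\le r/\ell$. The restriction sequence gives
\[
h^1(X,F_j)\le h^1(X,F_{j-1})+h^1(S,F_j).
\]
By Lemma~\ref{lem:surface}, uniformly in $j$,
\[
h^1(S,F_j)\le\frac{\ell r^2}{2}\,\delta_{A,B}\Bigl(D+\frac{j\ell}{r}A\Bigr)+O(r).
\]
Sum over $1\le j\le r/\ell$, multiply by $6/r^3$, and let $r\to\infty$.
\end{proof}

\subsection{Extension of sections}

\begin{proposition}\label{prop:extension}
Let $D$ be a $\Q$-divisor and $A$ an ample $\Q$-divisor. Suppose that $\ell A$ is very ample, and let $S\in|\ell A|$ be very general. Then, for every rational $\eps>0$,
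\[
\vol(D+\eps A)\ge\frac{3\eps}{\ell}\vol(D|_S)-\hh(D).
\]
\end{proposition}

\begin{proof}
By semicontinuity, a very general $S$ minimizes $h^0(S,rD)$ among the members of $|\ell A|$, for all $r$ with $rD$ integral at once.

Let $r$ be sufficiently divisible, put $J=\eps r/\ell$, and choose distinct smooth irreducible members $S_1,\dots,S_J$ of $|\ell A|$. Let $\Sigma=S_1+\cdots+S_J$. The natural map
\[
\bigoplus_{j=1}^J\mathcal O_X(rD+S_j)/\mathcal O_X(rD)\longrightarrow\mathcal O_X(rD+\Sigma)/\mathcal O_X(rD)
\]
is an isomorphism at the generic point of each $S_j$. The $j$-th summand is a line bundle on $S_j$, so the map is injective. That summand has
\[
h^0(S_j,rD+S_j)\ge h^0(S_j,rD)\ge h^0(S,rD)
\]
independent sections. The obstruction to lifting a section of the target to $\mathcal O_X(rD+\Sigma)$ lies in $H^1(X,rD)$. Therefore
\[
h^0\bigl(X,r(D+\eps A)\bigr)\ge J\,h^0(S,rD)-h^1(X,rD).
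\]
Multiply by $6/r^3$ and let $r\to\infty$ through the factorials.
\end{proof}

\section{The minimum inequality}\label{sec:min}

This section proves Theorem~\ref{thm:min}. Intersection numbers do not change under extension of the ground field, so we may assume that $\Bbbk$ is uncountable.

\subsection{Numerical reformulation}

Suppose that the cubic in Theorem~\ref{thm:min} is a volume polynomial. It defines a symmetric trilinear form on a vector space with basis $H,A_1,A_2,A_3$, corresponding to $y,x_1,x_2,x_3$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:table}
H^3=0,\qquad H^2A_i=HA_jA_k=a_i,\qquad A_1A_2A_3=c,
\end{equation}
and every product containing some $A_i^2$ is zero. Put
\[
W:=A_1+A_2-A_3,\qquad A:=H+A_1+A_2+A_3,\qquad\alpha:=a_1+a_2+a_3 .
\]
Since $a_3=a_1+a_2$, we obtain
\begin{equation}\label{eq:W}
WH^2=W^2H=0,\qquad WHA=H^2A=\alpha .
\end{equation}
Fix a rational number $t>1$ so large that $D:=tH-W$ satisfies
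\begin{equation}\label{eq:t}
D^2A=(t^2-2t)\alpha+W^2A\ge\alpha .
\end{equation}
We also record that
\begin{equation}\label{eq:D}
DH^2=DA_i^2=0,\qquad DHA=(t-1)\alpha,\qquad DA_2A_3=ta_1-c .
\end{equation}

By hypothesis, there is a sequence of smooth projective threefolds $X_\nu$, each with four ample $\Q$-divisors, whose intersection numbers converge to this trilinear form. We denote these divisors again by $H,A_1,A_2,A_3$, and define $W,A,D$ on $X_\nu$ by the same formulas.

\subsection{Asymptotic vanishing}

\begin{lemma}\label{lem:vanishing}
The number $\hh(D)$, computed on $X_\nu$, tends to $0$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
We pass from an anti-ample class to $D$ in two steps.

\smallskip
\emph{Step 1: adding $A_3$.}
Let $B=A_1+A_2$. Serre duality and Serre vanishing give $\hh(-B)=0$ on every $X_\nu$. For $F=-B+sA_3$, we have
\[
B^2A_3\to2c,\qquad FBA_3\to-2c,\qquad F^2A_3\to2c,
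\]
uniformly for $0\le s\le1$. Since $c>0$, it follows that $\delta_{A_3,B}(F)\to0$ uniformly. By Proposition~\ref{prop:h1}, $\hh(-W)\to0$.

\smallskip
\emph{Step 2: adding $tH$.}
Fix a rational number $\theta>0$ and let $B=H+\theta A$. For $F=sH-W$, equation \eqref{eq:W} gives
\[
B^2H\to2\theta\alpha+\theta^2A^2H,\qquad FBH\to\theta(s-1)\alpha,\qquad F^2H\to0,
\]
uniformly for $0\le s\le t$. Thus $\delta_{H,B}(F)$ converges uniformly to a function bounded by $\theta t^2\alpha/2$. Since $\delta_{tH,B}=t\,\delta_{H,B}$, Proposition~\ref{prop:h1} and Step~1 yield
\[
\limsup_{\nu\to\infty}\hh(D)\le\tfrac32\,\theta t^3\alpha .
\]
The number $\theta$ was arbitrary, so the lemma follows.
\end{proof}

\subsection{A fifth class}

The next proposition gives a numerical Zariski decomposition of $D$. Property (3) is modeled on the orthogonality theorems of \cite{BDPP,BFJ}. Those concern the product $NP^2$, whereas we need the vanishing of $NPA$. This is where Lemma~\ref{lem:vanishing} is used.

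\begin{proposition}\label{prop:fifth}
The trilinear form \eqref{eq:table} extends to the trilinear form of a volume polynomial in five variables, with basis $H,A_1,A_2,A_3,P$, in such a way that $N:=D-P$ has the following properties.
\begin{enumerate}
\item $NFG\ge0$ for all $F,G\in\{H,A_1,A_2,A_3,P\}$.
\item $P^2A\ge\alpha$.
\item $NPA=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $X_\nu$, put $\gamma=\hh(D)+|DH^2|+1/\nu$. By Lemma~\ref{lem:vanishing} and \eqref{eq:D}, we have $\gamma\to0$. Choose rational numbers $\eps=\eps_\nu\in(0,1)$ such that $\eps\to0$ and $\gamma/\eps\to0$. Choose also $\ell=\ell_\nu$ with $\ell A$ very ample. Throughout the proof, $\nu$ is large and implied constants are independent of $\nu$.

\smallskip
\emph{Step 1: construction of $P$.}
By (V1) and \eqref{eq:D}, every smooth irreducible $S\in|\ell A|$ satisfies
\begin{equation}\label{eq:first-bound}
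\frac1\ell\vol(D|_S)\ge D^2A .
\end{equation}
By \eqref{eq:t} and Proposition~\ref{prop:extension}, the divisor $D+\eps A$ is big. By (V3), there is a birational morphism $\pi\colon X'_\nu\to X_\nu$ with
\[
\pi^*(D+\eps A)\sim_\Q P+N,\qquad P^3\ge\vol(D+\eps A)-\gamma,
\]
where $P$ is nef and $N$ is effective.

The class $(t+1)A-P$ is the sum of a nef class and $N$. Hence $P^jA^{3-j}\le(t+1)^jA^3$ for $0\le j\le3$, and all intersection numbers of $H,A_1,A_2,A_3,P$ are bounded. Pass to a subsequence along which they converge. The limit is the trilinear form of a volume polynomial. In the limit we have $N=D-P$, and property (1) holds because $N$ is effective on each $X'_\nu$.

\smallskip
\emph{Step 2: comparison with the volume on a surface.}
With $\pi$ fixed, choose a very general $S\in|\ell A|$. It does not contain the image of any exceptional divisor or of any component of $N$. Thus $\pi^*S$ is the strict transform $S'$ of $S$, and $N|_{S'}$ is effective. Proposition~\ref{prop:extension} gives
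\[
P^3\ge\frac{3\eps}{\ell}\vol(D|_S)-2\gamma .
\]
On the other hand, $PH^2\le(D+\eps A)H^2\le\gamma+\eps AH^2$, and $AH^2\to\alpha>0$. So \eqref{eq:siu} gives
\[
P^3\le3\eps\,P^2A+O(\gamma).
\]
Combine the two estimates and divide by $3\eps$. Since $\gamma/\eps\to0$,
\begin{equation}\label{eq:saturated}
P^2A\ge\frac1\ell\vol(D|_S)-o(1).
\end{equation}
Together with \eqref{eq:first-bound} and \eqref{eq:t}, this proves (2). The Hodge index inequality $(PHA)^2\ge(P^2A)(H^2A)$ then shows that $PHA\ge\alpha$ in the limit.

\smallskip
\emph{Step 3: orthogonality.}
Fix a rational number $s\in(0,1)$, and put $F=P+sN-\eps A$ on $X'_\nu$. For large $\nu$,
\[
FHA\ge PHA-\eps A^2H>0 .
\]
The difference $\pi^*D-F\sim_\Q(1-s)N$ is effective on $S'$. Applying (V1) on $S'$, we find
\[
\vol(D|_S)\ge\vol(F|_{S'})\ge\ell\,F^2A .
\]
Insert this in \eqref{eq:saturated} and let $\nu\to\infty$. The limiting form satisfies $P^2A\ge(P+sN)^2A$, that is,
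\[
2\,NPA+s\,N^2A\le0 .
\]
Letting $s\to0$ gives $NPA\le0$. The opposite inequality follows from (1).
\end{proof}

\subsection{Proof of the minimum inequality}

What remains is linear algebra in the five-dimensional space of Proposition~\ref{prop:fifth}. We use the following observation. Suppose that a symmetric bilinear form $Q$ has at most one positive eigenvalue and that $Q(A,A)>0$. Then $Q$ is negative semidefinite on the orthogonal complement of $A$, so
\begin{equation}\label{eq:kernel}
Q(Z,A)=0\ \text{ and }\ Q(Z,Z)\ge0\quad\Longrightarrow\quad Q(Z,\cdot\,)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Define $\lambda$ and $\mu$ by $PHA=\lambda\alpha$ and $P^2A=\mu\alpha$. Property (2) and the Hodge index inequality give $1\le\mu\le\lambda^2$. Property (1) and \eqref{eq:D} give $\lambda\le t-1$. Thus
\begin{equation}\label{eq:range}
\mu\le\lambda^2,\qquad1\le\lambda\le t-1 .
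\end{equation}
Property (1) and \eqref{eq:D} also give $PH^2=0$ and $PA_i^2=0$.

Consider the form $Q(F,G)=HFG$ and the vector $Z=P-\lambda H$. We have $Q(A,A)\ge\alpha$, $Q(Z,A)=0$ and $Q(Z,Z)=P^2H\ge0$. By \eqref{eq:kernel},
\begin{equation}\label{eq:PH}
PHF=\lambda\,H^2F\qquad\text{for all }F.
\end{equation}
Taking $F=P$ gives $P^2H=0$.

Next consider $Q(F,G)=PFG$ and $Z=P-(\mu/\lambda)H$. Now $Q(A,A)\ge\lambda\alpha$, $Q(Z,A)=0$ and $Q(Z,Z)=P^3\ge0$. By \eqref{eq:kernel} and \eqref{eq:PH},
\begin{equation}\label{eq:PP}
P^2F=\mu\,H^2F\qquad\text{for all }F.
\end{equation}

Put $G=A_1-A_2+A_3$. Then $H^2G=2a_1$, and
\[
PWG=P\bigl(A_1^2-(A_2-A_3)^2\bigr)=2\,PA_2A_3 .
\]
By (1) and (3), each $NPA_i$ vanishes, so $NPG=0$. Substitute $W=tH-P-N$ and use \eqref{eq:PH} and \eqref{eq:PP}. This gives
\[
PA_2A_3=\tfrac12\,(t\,PHG-P^2G)=a_1(t\lambda-\mu).
\]
Finally, (1) gives $PA_2A_3\le DA_2A_3=ta_1-c$. By \eqref{eq:range},
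\[
\frac c{a_1}\le t-t\lambda+\mu\le t-t\lambda+\lambda^2=1-(\lambda-1)(t-1-\lambda)\le1 .
\]
Thus $c\le a_1$. Interchanging the indices $1$ and $2$ gives $c\le a_2$.
\end{proof}

\section{Finite metrics and sharpness}\label{sec:metrics}

The classes allowed by Theorem~\ref{thm:min} come from hypersurfaces in a torus. The construction uses the usual correspondence between widths of a Newton polytope and degrees of projections.

\begin{proposition}\label{prop:metric}
Let $n\ge3$, and let $q$ be a metric on $\{1,\dots,n\}$ with rational values. Then the class $\eta_q$ on $(\P^1)^n$ is realizable. For every real pseudometric $q$, the class $\eta_q$ is approximately realizable.
\end{proposition}

\begin{proof}
Pseudometrics are limits of rational metrics, so it is enough to treat an integer-valued metric $q$. Let $T\subset(\P^1)^n$ be the torus $t_1\cdots t_n=1$. Its character lattice is $M=\Z^n/\Z(1,\dots,1)$. Consider the finite set
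\[
\mathcal A=\{u\in M: u_i-u_j\le q_{ij}\text{ for all }i,j\}.
\]
It contains $0$ and the images of the standard basis vectors, so its monomials embed $T$ in a projective space. Since $\dim T\ge2$, Bertini's theorem shows that a general Laurent polynomial $g$ with support $\mathcal A$ defines a smooth irreducible hypersurface in $T$. Let $Z$ be its closure in $(\P^1)^n$.

The coefficient of $h_ih_j$ in $[Z]$ is the degree of the projection from $Z$ to the factors other than $i$ and $j$. Eliminating $t_j$ turns the monomial $t^u$ into $\prod_{k\ne j}t_k^{u_k-u_j}$, so the exponents of $t_i$ in $g$ lie between $-q_{ij}$ and $q_{ij}$. Both extremes occur, because the triangle inequality puts $\pm(q_{1j},\dots,q_{nj})$ in $\mathcal A$. The projection therefore has degree $2q_{ij}$, and $[Z]=2\eta_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For the quadruples $1234$ and $1235$, the three products in \eqref{eq:T2} are $a^2$, $b^2$ and $(a+b)^2$, so the inequalities hold. The quadruples $1245$, $1345$ and $2345$ give the conditions
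\[
(a+b)c\le4ab,\qquad bc\le4a(a+b),\qquad ac\le4b(a+b).
\]
The first implies the other two. Part (1) now follows from Lemma~\ref{lem:lorentzian}.

Suppose that $\eta$ is approximately realizable. Setting $x_4=x_5=y$ in $f_\eta$ gives a volume polynomial. It is the cubic of Theorem~\ref{thm:min} with $a_1=2a$ and $a_2=2b$. Hence $c\le2\min\{a,b\}$.

Conversely, suppose that $c\le2\min\{a,b\}$. A triple of indices not containing both $4$ and $5$ has side lengths $a,b,a+b$. The other triples have side lengths $x,x,c$ with $x\in\{a,b,a+b\}$. Thus $q(a,b,c)$ is a metric, and Proposition~\ref{prop:metric} applies.
\end{proof}

The same argument shows that Theorem~\ref{thm:min} is sharp for all $a_1,a_2$.

\begin{proof}[Proof of Corollary~\ref{cor:false}]
For $a=1$ and $b=3$, the two thresholds in Theorem~\ref{thm:family} are $3$ and $2$. So $q=q(1,3,3)$ satisfies \eqref{eq:T2} and is not approximately realizable.

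For $0<\theta<1$, the matrix $(q_{ij}^\theta)$ satisfies \eqref{eq:T2} strictly, since $(x+y)^\theta<x^\theta+y^\theta$ for $x,y>0$. The approximately realizable classes form a closed set, so this matrix lies outside that set when $\theta$ is close to $1$. A small neighborhood of such a matrix has the required properties.
\end{proof}

\begin{remark}\label{rem:star}
As in \cite[Section 7]{BHKL2}, a positive $5\times5$ solution of \eqref{eq:T2} can be rescaled so that the off-diagonal entries of one row are equal. The square roots of the other entries then form a Ptolemaic metric on four points. Apply this to the second row of $q(a,b,c)$, with $c=4ab/(a+b)$. The result is a multiple of the star metric with center $1$ and legs of lengths $b,a,a$. So this star is approximately realizable if and only if its three legs are equal.
\end{remark}

\section{The classification and the sandwich theorem}\label{sec:classification}

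\subsection{Four or more factors}

\begin{proposition}\label{prop:negative}
If $n\ge4$ and $m\ne(1,1,1,1)$, then $\P^m$ carries a Lorentzian class of codimension two that is not approximately realizable. If all $m_i=1$, the class can be chosen with all $q_{ij}>0$.
\end{proposition}

\begin{proof}
Order the factors so that $m_4$ is maximal. Then $m_4\ge2$ or $n\ge5$. Put $H=h_4+\cdots+h_n$ and
\[
\eta=\tfrac32H^2+H(h_1+3h_2+4h_3)+4h_1h_2+3h_1h_3+h_2h_3 .
\]
The indices of the matrix of $\varpi^*\eta$ fall into four blocks, corresponding to $h_1,h_2,h_3,H$. Entries between different blocks are as in $q(1,3,3)$. Off-diagonal entries are $3$ within the last block and $0$ within the other blocks.

Consider a quadruple of indices. If two of them lie in the same one of the first three blocks, then one of the three products is zero and the other two are equal. If at least three lie in the last block, then the three products are equal. Every other quadruple is a copy of a quadruple of $q(1,3,3)$. By Lemma~\ref{lem:lorentzian}, $\eta$ is Lorentzian.

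Restricting $\eta$ to a product of linear subspaces replaces $f_\eta$ by an iterated partial derivative. Restrict to $(\P^1)^3\times\P^2$ if $m_4\ge2$. Otherwise restrict to $(\P^1)^5$ and identify the last two variables. In either case we obtain a positive multiple of the cubic of Theorem~\ref{thm:min} with $(a_1,a_2,c)=(2,6,3)$. That cubic is not a volume polynomial, so neither is $f_\eta$.
\end{proof}

\subsection{Three factors}

\begin{proposition}\label{prop:three}
Every Lorentzian class of codimension two on $\P^{m_1}\times\P^{m_2}\times\P^{m_3}$ is approximately realizable.
\end{proposition}

\begin{proof}
Write $\eta=\sum_ic_ih_i^2+\sum_{i<j}e_{ij}h_ih_j$, with $c_i=0$ when $m_i=1$. By Lemma~\ref{lem:lorentzian}, the coefficients are nonnegative and
\begin{equation}\label{eq:ternary}
c_ic_j\le e_{ij}^2,\qquad c_ie_{jk}\le2e_{ij}e_{ik}\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}
We show that these conditions imply approximate realizability.

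\smallskip
\emph{Step 1: reduction to positive $e_{ij}$.}
Up to relabeling there are three degenerate cases. In each, we perturb by a small $\eps>0$ while preserving \eqref{eq:ternary}.

If only $e_{23}$ vanishes, then $c_2=c_3=0$, and we put $e_{23}=\eps$. If $e_{13}=e_{23}=0<e_{12}$, then $c_3=0$. Since $c_1c_2\le e_{12}^2$, there is $s>0$ with $c_1\le2se_{12}$ and $sc_2\le2e_{12}$, and we put $e_{13}=s\eps$ and $e_{23}=\eps$. If all the $e_{ij}$ vanish, we may assume that $c_2=c_3=0$. Putting $e_{12}=\eps$ then leads to the previous case.

\smallskip
\emph{Step 2: rescaling to a pseudometric.}
Rescale the $h_i$ so that all $e_{ij}=1$, and assume that $c_1$ is the largest of the $c_i$. Let $\tau=\max\{1,c_1\}$. By \eqref{eq:ternary}, we have $\tau\le2$ and $c_2,c_3\le1/\tau$. After replacing $h_1$ by $h_1/\tau$, the coefficients satisfy
\[
e_{12}=e_{13}=1/\tau,\qquad e_{23}=1,\qquad c_1,c_2,c_3\le1/\tau .
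\]
The matrix of $\varpi^*\eta$ has off-diagonal entries $2c_i$ within the $i$-th block and $e_{ij}$ between blocks. It is therefore a pseudometric. By Proposition~\ref{prop:metric}, $\varpi^*\eta$ is approximately realizable. Since $\varpi$ is finite, so is $\varpi_*\varpi^*\eta=(\deg\varpi)\,\eta$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lorentzian polynomials in at most two variables are volume polynomials \cite[Theorem 21]{Huh12}, and so are Lorentzian polynomials of degree two \cite[Theorem 1.8]{HHMWW}. By Lemma~\ref{lem:dictionary}, this settles the cases $n\le2$ and $m=(1,1,1,1)$. Propositions~\ref{prop:negative} and~\ref{prop:three} cover all other cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
The second inclusion follows from Lemma~\ref{lem:lorentzian}. It is an equality for $n=4$ by Theorem~\ref{thm:classification}, and it is strict for $n\ge5$ by Proposition~\ref{prop:negative}.

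For the first inclusion, let $q$ be a positive solution of the $\T_1$-inequalities. Rescale so that $q_{in}=1$ for all $i<n$. The inequalities for quadruples containing $n$ then say that $q$ is a metric on $\{1,\dots,n-1\}$. After multiplying the last row and column by a large constant, $q$ becomes a metric on $\{1,\dots,n\}$. Now apply Proposition~\ref{prop:metric}.
\end{proof}

The counterexample also completes the comparison of Lorentzian and volume polynomials in the multi-affine setting.

\begin{corollary}\label{cor:multiaffine}
Let $1\le d\le n$. Every multi-affine Lorentzian polynomial of degree $d$ in $n$ variables is a volume polynomial over $\Bbbk$ if and only if $d\le2$ or $d\ge n-1$.
\end{corollary}

\begin{proof}
The cases $d=1$ and $d=n$ are immediate, and $d=2$ is \cite[Theorem 1.8]{HHMWW}. For $d=n-1$, every ample rational class on $(\P^1)^n$ is realizable by Bertini's theorem, and we take limits.

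If $3\le d\le n-2$, multiply the cubic attached to $q(1,3,3)$ by $x_6\cdots x_{d+2}$. The product is Lorentzian. It has that cubic as a derivative, so it is not a volume polynomial.
\end{proof}

\section{Comparison with the reverse Khovanskii--Teissier inequality}\label{sec:rKT}

In dimension three, the reverse Khovanskii--Teissier inequality \cite{LX,JL} states that
\begin{equation}\label{eq:rKT}
(B^3)(ACC')\le3\,(AB^2)(BCC')
\end{equation}
for nef classes $A,B,C,C'$. Its special case \eqref{eq:siu} was used in Section~\ref{sec:min}, where it was applied to the auxiliary class $P$. Applied to the original classes, it detects none of our examples.

\begin{proposition}\label{prop:rKT}
Let $q$ be a $5\times5$ matrix with positive off-diagonal entries that satisfies \eqref{eq:T2}. Then the trilinear form of $f_{\eta_q}$ satisfies \eqref{eq:rKT} for all nonnegative combinations $A,B,C,C'$ of $h_1,\dots,h_5$.
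\end{proposition}

\begin{proof}
Both sides are linear in each of $A,C,C'$, and the left side vanishes if two of these equal the same $h_i$. We may therefore take $(A,C,C')=(h_5,h_3,h_4)$. Rescale so that $q_{i5}=1$ for $i\le4$. Then $\sqrt q$ is a metric on $\{1,2,3,4\}$. By continuity, we may assume that $B=\sum_ih_i/s_i$ with all $s_i>0$.

Put $S=s_1+\cdots+s_4$ and $Q=\sum_{i<j\le4}q_{ij}s_is_j$. After division by $6/(s_1\cdots s_5)$, inequality \eqref{eq:rKT} reads
\[
(s_5S+Q)\,q_{12}\le s_5Q\left(\frac{q_{12}}{s_5}+\frac1{s_1}+\frac1{s_2}\right).
\]
This is equivalent to $\kappa S\le Q$, where $\kappa=q_{12}s_1s_2/(s_1+s_2)$. For $k=3,4$, the Cauchy--Schwarz and triangle inequalities give
\[
s_1q_{1k}+s_2q_{2k}\ge\frac{s_1s_2}{s_1+s_2}\bigl(\sqrt{q_{1k}}+\sqrt{q_{2k}}\bigr)^2\ge\kappa .
\]
Hence $Q\ge q_{12}s_1s_2+(s_3+s_4)\kappa=\kappa S$.
\end{proof}

We have not determined the whole set of approximately realizable classes, even for $n=5$. Two concrete parts of that problem are the following.

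\begin{question}
Which star metrics with three distinct leg lengths are approximately realizable, in the sense of Remark~\ref{rem:star}?
\end{question}

In analogy with the invariant $q(n)$ of \cite{BHKL2}, define
\[
p(n):=\sup\{p>0\mid\Gr^{\rm w}_{U_{n-2,n}}(\T_p)\subseteq\P\upV_{U_{n-2,n}}\}.
\]
Theorem~\ref{thm:sandwich} gives $p(n)\ge1$. For $n\ge5$ we have $p(n)<2$: take entrywise powers of the class in Proposition~\ref{prop:negative}, as in the proof of Corollary~\ref{cor:false}.

\begin{question}
What is $p(5)$? Does $p(n)$ tend to $1$ as $n\to\infty$?
\end{question}

\end{document}
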